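\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}
\newcommand{\sy}{\mathsf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[A Koike formula for Macdonald polynomials]{A Koike formula for Macdonald polynomials, exact denominators and Jordan blocks via two-sided Macdonald operators}
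\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koike's formula expresses the $GL_N$ character of a composite weight $[\lambda,\mu]$ through Schur functions of the variables and of their inverses. We find its analogue for Macdonald polynomials, for all $\lambda$ and $\mu$. The main step is a factorization of Macdonald's generating operator, acting on functions of both positive and negative power sums, into two one-sided operators joined by explicit contractions. The coefficients in our formula are rational in $u=t^N$. We determine the exact order of every pole in $u$ of the resulting functions, and the Jordan form of the Macdonald operator at these values of $u$. This extends to $(q,t)$ the results of Sergeev and Veselov on Jack--Laurent functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: Macdonald polynomials of composite weights}

\subsection{Introduction}

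This paper concerns the Macdonald polynomials of $GL_N$ whose highest weight has entries of both signs. Such a weight is written
$$[\lambda,\mu]=(\lambda_1,\lambda_2,\dots,0,\dots,0,\dots,-\mu_2,-\mu_1),\qquad \ell(\lambda)+\ell(\mu)\le N .$$
For characters, Koike \cite{Ko} proved that
\begin{equation}\label{koike}
s_{[\lambda,\mu]}(x)=\sum_{\zeta}(-1)^{|\zeta|}\,s_{\lambda/\zeta}(x)\,s_{\mu/\zeta'}(x^{-1}).
\end{equation}

The problem of deforming \eqref{koike} to Macdonald polynomials arises for refined link invariants, where oppositely oriented components produce composite weights. It was studied by Mironov and Morozov \cite{MM} and by Awata, Kanno, Mironov and Morozov \cite{AKMM}. They computed examples and observed that $N$ enters through $t^N$. To our knowledge no general deformation of \eqref{koike} has been given.

The closest general results are the following. Sergeev and Veselov constructed the rank-independent functions in the Jack case \cite{SV1}. They also described the poles of these functions and the action of the Calogero--Moser integrals at the poles \cite{SV2}. Lassalle and Schlosser \cite{LS} expanded every Macdonald polynomial explicitly in elementary symmetric functions. Their expansion applies to composite weights, but it does not retain the factors $P_\lambda(x)$ and $P_\mu(x^{-1})$, and it does not show which poles cancel. Fukuda, Ohkubo and Shiraishi \cite{FOS} solved a related eigenvalue problem, on tensor products of Fock modules, by screened vertex operators.

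\subsection{Two-sided symmetric functions}

We follow the notation of \cite{Mac}. Let $\F=\Q(q,t)$ and let $\Lambda$ be the ring of symmetric functions over $\F$. Set
$$\V=\F[u]\otimes\Lambda\otimes\Lambda ,$$
and call the alphabets of the two factors $X$ and $Y$. The evaluation map $\ev_N$ is defined by
$$X\mapsto x_1+\dots+x_N,\qquad Y\mapsto x_1^{-1}+\dots+x_N^{-1},\qquad u\mapsto t^N .$$

We use plethystic notation. Thus $\Omega[Z]=\exp\sum_{n\ge1}p_n[Z]/n$, and $p_n[\gamma Z]=\gamma(q^n,t^n)p_n[Z]$ for $\gamma\in\F$. Let $s^\perp_{\zeta,\gamma}$ be the adjoint of multiplication by $s_\zeta[\gamma X]$ for the Hall scalar product, and let $s_\zeta^\perp=s^\perp_{\zeta,1}$. Put
$$\sK_\gamma=\sum_\rho s^\perp_{\rho,\gamma}\otimes s_\rho^\perp
=\exp\sum_{n\ge1}n\,\gamma(q^n,t^n)\,\frac{\partial}{\partial p_n}\otimes\frac{\partial}{\partial p_n},
\qquad \sK=\sK_{-1}.$$
Then \eqref{koike} reads $s_{[\lambda,\mu]}=\ev_N\sK(s_\lambda\otimes s_\mu)$.

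\begin{defn}\label{linked}
Let $\delta=\frac{q-t}{1-t}$ and $\bar\delta=\frac{q^{-1}-t^{-1}}{1-t^{-1}}$. The \emph{linked product} of two degree-preserving operators $\sA,\sB$ on $\Lambda$ is
\begin{equation}\label{star}
\sA\star\sB=\Big(\sum_{\zeta,\xi}s^\perp_{\zeta,\bar\delta}\,\sA\,s^\perp_\xi\ \otimes\ s^\perp_{\xi,\delta}\,\sB\,s^\perp_\zeta\Big)\,\sK_{-\delta-\bar\delta}.
\end{equation}
\end{defn}

On each element of $\V$ the sums are finite. The product is bilinear, and it reduces to $\sA\otimes\sB$ when $q=t$.

\subsection{Main results and outline}

In Section \ref{facsec} we show that, after conjugation by $\sK$, Macdonald's generating operator is the linked product of two operators which are diagonal on the $P_\lambda$ (Theorem \ref{facthm}).

In Section \ref{koikesec} we deduce the deformation of \eqref{koike} (Theorem \ref{koikethm}). For all $N\ge\ell(\lambda)+\ell(\mu)$ it reads
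$$P_{[\lambda,\mu]}(x;q,t)=\ev_N\,\sK\prod_{j=1}^{\mu_1}(\sA_j\star\sB_j)\,(P_\lambda\otimes P_\mu),$$
where $\sA_j$ and $\sB_j$ are diagonal operators whose eigenvalues are the products \eqref{AjBj}.

In Section \ref{polesec} we treat $u$ as a free parameter. We find the exact denominator of this expression (Theorem \ref{polethm}) and the Jordan form of the Macdonald operator at its zeros (Theorem \ref{jordanthm}). The Jack analogues of these two statements, and the combinatorics of Lemma \ref{classlem}, are due to Sergeev and Veselov \cite{SV2}.

Section \ref{concsec} states the limits of the results.

\section{Factorization of the Macdonald operators}\label{facsec}

\subsection{Definitions and results}

Let $T_i$ be the shift $x_i\mapsto qx_i$, and let $(z;t)_N=\prod_{j=0}^{N-1}(1-zt^j)$. Macdonald's generating operator is
\begin{equation}\label{macop}
D_N(z)=\frac{1}{\det(x_i^{N-j})}\det\Big(x_i^{N-j}(1-zt^{N-j}T_i)\Big)_{1\le i,j\le N}.
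\end{equation}
For a dominant weight $\kappa\in\Z^N$, its eigenvalue on $P_\kappa$ is $\prod_i(1-zq^{\kappa_i}t^{N-i})$ \cite[VI.3--4]{Mac}. Here $P_{\kappa+(1^N)}=x_1\cdots x_NP_\kappa$, and $P_{[\emptyset,\mu]}(x)=P_\mu(x^{-1})$. For $\kappa=[\lambda,\mu]$ the eigenvalue equals $(z;t)_N\,a_\lambda(t^Nz)\,b_\mu(z)$, where
$$a_\lambda(z)=\prod_{i\ge1}\frac{1-zq^{\lambda_i}t^{-i}}{1-zt^{-i}},\qquad
b_\mu(z)=\prod_{i\ge1}\frac{1-zq^{-\mu_i}t^{i-1}}{1-zt^{i-1}} .$$
Define operators on $\Lambda$ by $\sA(z)P_\lambda=a_\lambda(z)P_\lambda$ and $\sB(z)P_\mu=b_\mu(z)P_\mu$. Up to normalization, these are the Macdonald operators at infinity studied in \cite{NS}. Set
$$\sM(z)=\sA(uz)\star\sB(z).$$
Each Taylor coefficient of $\sM(z)$ preserves $\V$.

\begin{thm}\label{facthm}
For every $f\in\V$ and all sufficiently large $N$,
$$D_N(z)\,\ev_N\sK f=(z;t)_N\,\ev_N\sK\,\sM(z)f .$$
\end{thm}

\subsection{Proof of Theorem \ref{facthm}}

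Take two further alphabets $A,B$ and let
$$F=\Omega[XA+YB]=\sum_{\lambda,\mu}s_\lambda[A]\,s_\mu[B]\;s_\lambda\otimes s_\mu .$$
It suffices to prove the theorem for $F$, in each degree in $(A,B)$. Define series $\mathsf a$ and $\mathsf b$ by
$$\sA(z)\,\Omega[XA]=\mathsf a(z;X,A)\,\Omega[XA],\qquad \sB(z)\,\Omega[YB]=\mathsf b(z;Y,B)\,\Omega[YB].$$
We have $s_\xi^\perp\Omega[XA]=s_\xi[A]\Omega[XA]$ and $\sK_\gamma F=\Omega[\gamma AB]F$. The operator $\sum_\zeta s_\zeta[B]s^\perp_{\zeta,\gamma}$ is the substitution $X\mapsto X+\gamma B$. Hence \eqref{star} gives
\begin{equation}\label{Msymbol}
\sM(z)F=F\cdot\mathsf a(uz;X+\bar\delta B,A)\;\mathsf b(z;Y+\delta A,B).
\end{equation}

\subsubsection{Reduction to minors}
The shift $T_i$ multiplies $\ev_NF$ by $\phi(x_i)$, where
$$\phi(x)=\Omega\big[(q-1)Ax+(q^{-1}-1)B/x\big]=\sum_{k\in\Z}\phi_kx^k .$$
Every term of $\phi_k$ has degree at least $|k|$ in $(A,B)$. Let $L_{ij}=\delta_{ij}-z\phi_{i-j}t^j$ for $i\in\Z$ and $0\le j<N$. For dominant $\kappa$ put
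$$m_\kappa=\det\big(L_{\kappa_i+N-i,\,N-j}\big)_{1\le i,j\le N}.$$
By \eqref{macop} and the Cauchy--Binet formula, $D_N(z)\ev_NF=\ev_NF\cdot\sum_\kappa m_\kappa s_\kappa(x)$. By \eqref{koike} this becomes
\begin{equation}\label{GN}
D_N(z)\ev_NF=\ev_N\big(F\cdot\sK G_N\big),\qquad G_N=\sum_{\lambda,\mu}m_{[\lambda,\mu]}\,s_\lambda[X]\,s_\mu[Y].
\end{equation}
Among the bijections between two finite sets of integers, the monotone one minimizes the total displacement. Therefore every term of $m_{[\lambda,\mu]}$ has degree at least $|\lambda|+|\mu|$ in $(A,B)$.

\subsubsection{Separation of the two edges}
The next statement is in the spirit of the limit theorems for Toeplitz minors \cite{BD,TW}. Let $\cR_d$ be the ring of symmetric functions in $X,Y,A,B$ over $\F$, modulo terms of total degree greater than $d$.

\begin{prop}\label{edge}
Let $d\ge1$ and $N>4d$. Then in $\cR_d[[z]]$
$$G_N=(z;t)_N\;\mathsf a\big(t^Nz;X+(\bar\delta-1)B,A\big)\;\mathsf b\big(z;Y+(\delta-1)A,B\big).$$
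\end{prop}

\begin{proof}
We identify operators on $\cR_d[x^{\pm1}]$ with their matrices in the basis $(x^j)$. Let $\tau x^j=t^jx^j$. Let $\pi^+$ and $\pi^-$ be the projections onto the negative and the nonnegative powers of $x$, respectively. Set
$$W_+=\Omega[-X/x],\qquad W_-=\Omega[-Yx],\qquad \Pi^\pm=W_\pm\,\pi^\pm\,W_\pm^{-1}.$$
Then $\Pi^\pm$ is a projection with the same image as $\pi^\pm$, and its entry $(i,j)$ is homogeneous of degree $|i-j|$. For $0\le i<N$ and $j\in\Z$ define
$$\Pi_{ij}=\begin{cases}\Pi^+_{i-N,\,j-N}& j\ge N,\\ \delta_{ij}&0\le j<N,\\ \Pi^-_{ij}&j<0.\end{cases}$$

\emph{Step 1: $G_N$ is a determinant.} Let $\kappa=[\lambda,\mu]$ with $|\lambda|+|\mu|\le d$. Cut the matrix $(\Pi_{N-i,\,\kappa_j+N-j})$ into blocks after row and column $\lfloor N/2\rfloor$. The entries of the off-diagonal blocks are zero or have degree greater than $d$. The diagonal blocks are submatrices of $\Pi^+$ and $\Pi^-$. In them, the left factors $W_\pm$ act by unitriangular row operations. Removing these factors leaves the Jacobi--Trudi matrices of $s_\lambda[X]$ and $s_\mu[Y]$. So the determinant is $s_\lambda[X]s_\mu[Y]$. For all other $\kappa$ we have $m_\kappa=0$ in $\cR_d[z]$. By Cauchy--Binet,
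$$G_N=\det(\Pi L)=\det(1-z\Theta),\qquad \Theta=\Pi\,\phi\,\tau ,$$
where $\Theta$ acts on the span of $1,x,\dots,x^{N-1}$.

\emph{Step 2: the traces split.} Let $\Theta_\pm=\Pi^\pm\phi\,\tau$, acting on the image of $\pi^\pm$. A diagonal entry of $\Theta^n$ is a sum over closed walks in $\Z$, and a step of length $l$ contributes degree at least $l$. So only walks that stay within distance $d$ of their starting point contribute. It follows that
$$(\Theta^n)_{jj}=(\Theta_-^n)_{jj}\quad(j<N-d),\qquad (\Theta^n)_{jj}=t^{nN}(\Theta_+^n)_{j-N,\,j-N}\quad(j\ge d).$$
It also follows that there is $\beta_n\in\cR_d$ with $(\Theta_-^n)_{jj}=t^{nj}\beta_n$ for $j\ge d$ and $(\Theta_+^n)_{jj}=t^{nj}\beta_n$ for $j<-d$.

Thus $\Tr\Theta_-^n$ converges $t$-adically and $\Tr\Theta_+^n$ converges $t^{-1}$-adically. Both sums lie in $\cR_d$, since their tails are $\beta_nt^{nd}/(1-t^n)$ and $\beta_nt^{-nd}/(t^n-1)$. From
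$$\sum_{d\le j<N-d}t^{nj}=\frac{t^{nd}}{1-t^n}+t^{nN}\frac{t^{-nd}}{t^n-1}$$
we get $\Tr\Theta^n=t^{nN}\Tr\Theta_+^n+\Tr\Theta_-^n$. Let $E_\pm(z)$ be $\exp(-\sum_nz^n\Tr\Theta_\pm^n/n)$ divided by its part of degree zero. The part of degree zero of $G_N$ is $(z;t)_N$, so
\begin{equation}\label{split}
G_N=(z;t)_N\;E_+(t^Nz;X,A,B)\;E_-(z;Y,A,B).
\end{equation}

\emph{Step 3: one alphabet is redundant in each factor.} Multiplication by $W_\pm$ is an automorphism of the image of $\pi^\pm$. Its matrix and the inverse matrix are banded and do not involve $t$. The convergent sums above may therefore be rearranged, and conjugation by $W_\pm$ preserves $\Tr\Theta_\pm^n$. Now
$$W_+^{-1}\Theta_+W_+=\pi^+\phi\;\Omega[(1-t^{-1})X/x]\,\tau,\qquad
W_-^{-1}\Theta_-W_-=\pi^-\phi\;\Omega[(1-t)Yx]\,\tau .$$
The first operator depends on $X,B$ only through $(1-t^{-1})X+(q^{-1}-1)B$. The second depends on $Y,A$ only through $(1-t)Y+(q-1)A$. Since $\bar\delta-1=\frac{q^{-1}-1}{1-t^{-1}}$ and $\delta-1=\frac{q-1}{1-t}$, we obtain
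\begin{align*}
E_+(z;X,A,B)&=E_+\big(z;X+(\bar\delta-1)B,A,0\big),\\
E_-(z;Y,A,B)&=E_-\big(z;Y+(\delta-1)A,0,B\big).
\end{align*}

\emph{Step 4: identification of the factors.} Put $B=0$. Then $\Theta_-$ is triangular with diagonal $(t^j)$, so $E_-=1$. By \eqref{split}, $G_N$ does not involve $Y$, so $\sK$ fixes it. On the other hand $D_N(z)$ acts on symmetric polynomials as $(z;t)_N\sA(t^Nz)$, and $\ev_N$ is injective on $\Lambda$ in degrees at most $N$. Hence \eqref{GN} and \eqref{split} give $E_+(z;X,A,0)=\mathsf a(z;X,A)$. Putting $A=0$ gives $E_-(z;Y,0,B)=\mathsf b(z;Y,B)$ in the same way.
\end{proof}

\subsubsection{End of the proof}
Let
$$G[X,Y]=\mathsf a\big(uz;X+(\bar\delta-1)B,A\big)\;\mathsf b\big(z;Y+(\delta-1)A,B\big).$$
In every term of $G$ or $G_N$, the degree in $(X,Y)$ is at most the degree in $(A,B)$. So Proposition \ref{edge}, applied with $2d$ in place of $d$, shows that $G_N=(z;t)_NG|_{u=t^N}$ up to degree $d$ in $(A,B)$ when $N>8d$.

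By \eqref{Msymbol} we have $\sM(z)F=F\cdot G[X+B,Y+A]$. The exponential formula for $\sK$ shows that $F^{-1}\circ\sK\circ F$ is $\Omega[-AB]\,\sK$ composed with the substitution $(X,Y)\mapsto(X-B,Y-A)$. Therefore
$$\sK\,\sM(z)F=\Omega[-AB]\,F\cdot\sK G,\qquad \sK F=\Omega[-AB]\,F .$$
Comparison with \eqref{GN} proves Theorem \ref{facthm}. \qed

\section{The Koike formula}\label{koikesec}

\subsection{Macdonald--Laurent functions}

\begin{lemma}\label{sep}
If $f\in\F(u)\otimes_{\F[u]}\V$ satisfies $\ev_Nf=0$ for all large $N$, then $f=0$.
\end{lemma}

\begin{proof}
For $N\ge2d$ the power sums $p_{\pm1},\dots,p_{\pm d}$ of $x_1,\dots,x_N$ have a Jacobian of rank $2d$, so they are algebraically independent. Each coefficient of $f$ therefore vanishes at $u=t^N$ for infinitely many $N$.
\end{proof}

Write $(\alpha,\beta)\le(\lambda,\mu)$ if $\alpha\subset\lambda$, $\beta\subset\mu$ and $|\lambda/\alpha|=|\mu/\beta|$. Let $U_{\lambda,\mu}$ be the $\F(u)$-span of the $P_\alpha\otimes P_\beta$ with $(\alpha,\beta)\le(\lambda,\mu)$. We have $P_\lambda[X+Z]=\sum_{\alpha\subset\lambda}P_\alpha[X]P_{\lambda/\alpha}[Z]$, so the operators $s^\perp_{\zeta,\gamma}$ only remove cells. Hence $\sK$ and $\sM(z)$ are triangular for this order. Their diagonal entries are $1$ and $a_\lambda(uz)b_\mu(z)$, respectively.

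By Theorem \ref{facthm} and Lemma \ref{sep}, the Taylor coefficients of $\sM(z)$ commute. Define commuting operators $\sH_k$ on $\V$ by
$$\sK\,\sM(z)\,\sK^{-1}=\exp\Big(-\sum_{k\ge1}\frac{z^k}{k}(1-q^{-k})\,\sH_k\Big).$$
Put $v=qu/t$, and $\chi_s=q^{j-1}t^{1-i}$ for a cell $s=(i,j)\in\Z^2$. The diagonal entries of $\sH_k$ are
\begin{equation}\label{eta}
\eta_k(\lambda,\mu)=v^k\sum_{s\in\lambda}\chi_s^k-\sum_{s\in\mu}\chi_s^{-k}.
\end{equation}
The $\eta_1(\lambda,\mu)$ are pairwise distinct in $\F[u]$, which justifies the following definition.

\begin{defn}
The \emph{Macdonald--Laurent function} $P_{\lambda,\mu}$ is the unique joint eigenvector of the $\sH_k$ in $U_{\lambda,\mu}$ in which $P_\lambda\otimes P_\mu$ has coefficient $1$.
\end{defn}

\subsection{Main result}

Fix $\lambda,\mu$ and $1\le j\le\mu_1$. For $\alpha\subset\lambda$ and $\beta\subset\mu$ set
\begin{equation}\label{AjBj}
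\begin{aligned}
\sA_jP_\alpha&=\prod_{i=1}^{\ell(\lambda)}\frac{1-uq^{\alpha_i+j-1}t^{1-i-\mu'_j}}{1-uq^{\lambda_i+j-1}t^{1-i-\mu'_j}}\;P_\alpha,\\
\sB_jP_\beta&=\prod_{i=1}^{\ell(\mu)}\frac{1-q^{j-1-\beta_i}t^{i-\mu'_j}}{1-q^{j-1-\mu_i}t^{i-\mu'_j}}\;P_\beta .
\end{aligned}
\end{equation}
No denominator vanishes, because $i=\mu_j'$ implies $\mu_i\ge j$.

\begin{thm}\label{koikethm}
For all partitions $\lambda$ and $\mu$,
\begin{equation}\label{main}
P_{\lambda,\mu}=\sK\prod_{j=1}^{\mu_1}(\sA_j\star\sB_j)\;(P_\lambda\otimes P_\mu),
\end{equation}
where the factors may be taken in any order. For every $N\ge\ell(\lambda)+\ell(\mu)$ we have $\ev_NP_{\lambda,\mu}=P_{[\lambda,\mu]}(x;q,t)$.
\end{thm}

\begin{proof}
We remove the unwanted eigenvectors by specializing $z$, as is done for raising operators in \cite{KN,LV}. Let $z_j=q^{j-1}t^{1-\mu'_j}$. By bilinearity, $\sA_j\star\sB_j$ is the value at $z=z_j$ of the operator $\sM(z)/\big(a_\lambda(uz)b_\mu(z)\big)$ on $U_{\lambda,\mu}$. It is therefore diagonal in the basis $\sK^{-1}P_{\alpha,\beta}$. Its eigenvalue is the product of the two scalars in \eqref{AjBj}. For $(\alpha,\beta)=(\lambda,\mu)$ this equals $1$.

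Let $(\alpha,\beta)<(\lambda,\mu)$, so that $\beta\subsetneq\mu$. Take the least $j$ with $\beta'_j<\mu'_j$, and put $i=\mu'_j$. Then $\beta_i=j-1$, so the eigenvalue of $\sA_j\star\sB_j$ vanishes. Thus the product in \eqref{main} is the projection of $U_{\lambda,\mu}$ onto the line of $\sK^{-1}P_{\lambda,\mu}$ along the lower eigenvectors. By unitriangularity it sends $P_\lambda\otimes P_\mu$ to $\sK^{-1}P_{\lambda,\mu}$. This proves \eqref{main}.

By \eqref{main} and \eqref{AjBj}, every pole of $P_{\lambda,\mu}$ has the form $u=t^nq^{-m}$ with $n,m\ge1$. So $\ev_NP_{\lambda,\mu}$ is defined for every $N$.

To reach small $N$ we use the two-sided plethystic form of the first Macdonald operator $D^1_N=\sum_i\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}\,T_i$, due to Di Francesco and Kedem \cite[Section 4.1]{DFK}. It states that $D^1_N\ev_N=\ev_N\mathsf E$ for \emph{all} $N$, where $(t-1)\,\mathsf Ef$ is the constant term in $y$ of
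$$\Big(u\,\Omega[(1-t^{-1})yX]-\Omega[(1-t)Y/y]\Big)\,f\Big[X+\frac{q-1}{y},\;Y+(q^{-1}-1)y\Big].$$
(To see this, subtract the expansions of $\prod_i\frac{t-yx_i}{1-yx_i}$ at $y=0$ and $y=\infty$.) The coefficient of $z$ in Theorem \ref{facthm}, together with Lemma \ref{sep}, gives
$$\mathsf E=\frac{u-1}{t-1}+(1-q^{-1})\,\sH_1 .$$

Let $N\ge\ell(\lambda)+\ell(\mu)$ and $\kappa=[\lambda,\mu]$. Then $\ev_NP_{\lambda,\mu}$ is an eigenfunction of $D_N^1$ with eigenvalue $\sum_iq^{\kappa_i}t^{N-i}$, so it is a multiple of $P_\kappa$. The monomial $x^\kappa$ has coefficient $1$ in $P_\lambda(x)P_\mu(x^{-1})$. It does not occur in $P_\alpha(x)P_\beta(x^{-1})$ when $|\alpha|<|\lambda|$. So the multiple is $1$.
\end{proof}

\begin{remark}
The integer $j-1-\mu_i+i-\mu'_j$ is negative if $(i,j)\in\mu$ and positive otherwise. So \eqref{AjBj} is regular at $q=t$. There $\delta=\bar\delta=0$, each factor in \eqref{main} fixes $s_\lambda\otimes s_\mu$, and \eqref{main} becomes \eqref{koike}.
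\end{remark}

\begin{cor}\label{column}
For a single column,
$$P_{\lambda,(1^m)}=\sK\sum_{\alpha\subset\lambda}(-1)^{|\lambda/\alpha|}\,P_{\lambda/\alpha}\Big[\frac{t-q}{1-t}\Big]
\prod_{i=1}^{\ell(\lambda)}\frac{1-uq^{\alpha_i}t^{1-i-m}}{1-uq^{\lambda_i}t^{1-i-m}}\;P_\alpha\otimes e_{m-|\lambda/\alpha|}.$$
\end{cor}

\begin{proof}
Here $\sB_1$ fixes $e_m$ and kills $e_k$ for $k<m$. So in \eqref{star} only $\zeta=\emptyset$ and the identity term of $\sK_{-\delta-\bar\delta}$ contribute. Now use $s^\perp_{\xi,\delta}\,e_m=(-1)^{|\xi|}s_\xi[-\delta]\,e_{m-|\xi|}$ and sum over $\xi$.
\end{proof}

\begin{example}
For $\lambda=\mu=(1)$ the corollary gives the known polynomial of the adjoint weight:
$$P_{(1),(1)}=p_1\otimes p_1-1+\delta\,\frac{1-u/t}{1-uq/t}=p_1\otimes p_1-\frac{(1-q)(1-u)}{(1-t)(1-uq/t)} .$$
\end{example}

\section{Exact denominators and Jordan blocks}\label{polesec}

\subsection{Definitions and results}

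Fix integers $n,m\ge1$, and let $\theta(i,j)=(n+1-i,\,m+1-j)$. Two cells are adjacent if they share an edge, and components are taken for this adjacency.

\begin{defn}
Let $r_{n,m}(\lambda,\mu)$ be the number of components $C$ of $\lambda\cap\theta\mu$ for which both $\lambda\setminus C$ and $\mu\setminus\theta C$ are partitions.
\end{defn}

\begin{thm}\label{polethm}
The least common denominator in $\F[u]$ of the coefficients of $P_{\lambda,\mu}$ is
$$\prod_{n,m\ge1}\big(1-uq^mt^{-n}\big)^{r_{n,m}(\lambda,\mu)} .$$
The leading Laurent coefficient of $P_{\lambda,\mu}$ at $u=t^nq^{-m}$ is a nonzero multiple of $P_{\alpha,\beta}|_{u=t^nq^{-m}}$. Here $(\alpha,\beta)$ is obtained from $(\lambda,\mu)$ by removing all the pairs $(C,\theta C)$ counted by $r_{n,m}(\lambda,\mu)$.
\end{thm}

Put $u_0=t^nq^{-m}$ and $v_0=qu_0/t$, so that $v_0\chi_s\chi_{\theta s}=1$. Call two pairs $(\lambda,\mu)$ \emph{equivalent} if they give the same function $\one_\lambda-\one_{\theta\mu}$ on $\Z^2$. The $\chi_s$ are linearly independent over $\Q$. So by \eqref{eta}, two pairs are equivalent exactly when their eigenvalues $\eta_1$ agree at $u=u_0$. Lemma \ref{classlem} shows that the size of each class is a power of $2$.

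\begin{thm}\label{jordanthm}
Let $u=u_0$, and consider the generalized eigenspace of $\sH_1$ attached to a class of size $2^r$. The $\sH_k$ generate on it an algebra isomorphic to $\F[\sy_1,\dots,\sy_r]/(\sy_1^2,\dots,\sy_r^2)$, acting by its regular representation. For $0\le j\le r/2$, the operator $\sH_1$ has $\binom rj-\binom r{j-1}$ Jordan blocks of size $r+1-2j$ on this space.
\end{thm}

\begin{example}
For $\lambda=\mu=(2,1)$ the denominator is
$$(1-uq^3t^{-1})\,(1-uqt^{-3})\,(1-uq^2t^{-2})^2 .$$
For $n=m=2$ the class of this pair has four elements, and $\sH_1$ has Jordan blocks of sizes $3$ and $1$.
\end{example}

\subsection{The equivalence classes}

\begin{lemma}\label{classlem}
Each class consists of the pairs
$$(\lambda_S,\mu_S)=\Big(\alpha\sqcup\bigsqcup_{a\in S}C_a,\ \ \beta\sqcup\bigsqcup_{a\in S}\theta C_a\Big),\qquad S\subset\{1,\dots,r\},$$
for some partitions $\alpha,\beta$ and some disjoint, connected, pairwise non-adjacent sets $C_1,\dots,C_r$. Moreover $r_{n,m}(\lambda_S,\mu_S)=|S|$ and $r_{n,m}(\alpha,\mu_S)=0$.
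\end{lemma}

\begin{proof}
Let $Q=\Z_{>0}^2$ and $\hat\lambda=\lambda\cup(\Z^2\setminus Q)$. Both $I=\hat\lambda$ and $J=\Z^2\setminus\theta\hat\mu$ are lower sets for the product order on $\Z^2$. Knowing $\one_\lambda-\one_{\theta\mu}$ amounts to knowing $\one_I+\one_J$, that is, $I\cap J$ and $I\cup J$.

Let $\Sigma$ be the symmetric difference of $I$ and $J$. If $p<p'$ are cells of $\Sigma$ and $p'\in I$, then $p\in I$. The same holds for $J$. So each component of $\Sigma$ lies in $I$ or in $J$. Conversely, the union of $I\cap J$ with any set of components is a lower set.

Suppose that $(i,j)\in\Sigma$. If $i\le0$, then $(i,j+k)\in I\setminus J$ for all $k\ge0$. If $i>n$, then $(i,j-k)\in I\setminus J$ for all $k\ge0$. The same applies to the other coordinate. Hence the finite components $C_1,\dots,C_r$ of $\Sigma$ lie in the rectangle $Q\cap\theta Q$. Each of them can therefore be moved between $I$ and $J$, and the result again comes from a pair of partitions. An infinite component cannot be moved, since partitions are finite. This proves the first assertion.

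It follows that $r_{n,m}(\lambda,\mu)$ is the number of finite components of $I\setminus J=\hat\lambda\cap\theta\hat\mu$. For $(\lambda_S,\mu_S)$ these are the $C_a$ with $a\in S$. Replacing $\lambda_S$ by $\alpha$ deletes exactly these components.
\end{proof}

\subsection{Orders of the Pieri coefficients}

\begin{lemma}\label{pieri}
We have
$$p_1[X]\,P_{\lambda,\mu}=\sum_s\psi^+_s\,P_{\lambda\cup s,\mu}+\sum_{s'}\psi^-_{s'}(\lambda,\mu)\,P_{\lambda,\mu\setminus s'},$$
summed over the addable cells $s$ of $\lambda$ and the removable cells $s'$ of $\mu$. Here $\psi_s^+\in\F^\times$. If $p=\theta s'$ lies in $Q\setminus\lambda$, then $\psi^-_{s'}(\lambda,\mu)$ vanishes at $u_0$ to order
\begin{equation}\label{order}
o_\lambda(p)=\one_{\hat\lambda}\big(p-(1,1)\big)-\one_{\hat\lambda}\big(p-(0,1)\big)-\one_{\hat\lambda}\big(p-(1,0)\big).
\end{equation}
\end{lemma}

\begin{proof}
By the Pieri rule \cite[VI.6]{Mac}, the coefficient of $P_{\kappa+e_j}$ in $p_1P_\kappa$ is
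$$\prod_{i<j}f\big(q^{\kappa_i-\kappa_j}t^{j-i}\big),\qquad f(y)=\frac{g(y)}{g(y/t)},\quad g(y)=\frac{1-ty/q}{1-y}.$$
It is nonzero when $\kappa+e_j$ is dominant. Take $\kappa=[\lambda,\mu]$ with $N$ large. If a cell is added to $\lambda$, the product does not depend on $N$.

If $s'$ is removed from $\mu$, the $i$-th argument is $q^{\kappa_i}t^{1-i}w$, where $w=v\chi_{s'}$ and $u=t^N$. The factors with $i>N-\ell(\mu)$ do not depend on $N$. The product of the others is
$$\frac{g(w)}{g(t^{\ell(\mu)-N}w)}\prod_{s\in\lambda}\omega(\chi_sw),\qquad
\omega(y)=\frac{f(qy)}{f(y)}=\frac{(1-qy/t)(1-ty)(1-y/q)}{(1-qy)(1-y/t)(1-ty/q)} ,$$
and $t^{\ell(\mu)-N}w$ does not depend on $N$. By Lemma \ref{sep} the stated expansion holds, with $\psi^-_{s'}$ equal to $g(w)\prod_{s\in\lambda}\omega(\chi_sw)$ up to a factor in $\F^\times$.

At $u=u_0$ we have $w=\chi_p^{-1}$. No cell $s\ge p$ lies in $\lambda$. So the product over $s\in\lambda$ has a simple zero from $s=p-(1,1)$ and simple poles from $s=p-(0,1)$ and $s=p-(1,0)$, whenever these cells lie in $\lambda$. The factor $g(w)$ has a simple pole if $p=(1,1)$ and is a unit otherwise. Together these contributions give \eqref{order}, also when $p$ lies in the first row or column.
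\end{proof}

\begin{lemma}\label{euler}
If the skew diagram $\Gamma=\lambda/\alpha$ has $c$ components, then $\sum_{p\in\Gamma}o_\alpha(p)=-c$.
\end{lemma}

\begin{proof}
For $p\in\Gamma$ the three cells in \eqref{order} lie in $\hat\alpha\sqcup\Gamma$. So
$$o_\alpha(p)=\Big(-1+\one_\Gamma\big(p-(0,1)\big)\Big)+\Big(\one_\Gamma\big(p-(1,0)\big)-\one_\Gamma\big(p-(1,1)\big)\Big).$$
Sum over a nonempty row $i$ of $\Gamma$. The first bracket gives $-1$. The second telescopes to $\one_\Gamma(i-1,\lambda_i)$, which is $1$ exactly when rows $i-1$ and $i$ of $\Gamma$ are adjacent. Thus the top row of each component contributes $-1$, and every other row contributes $0$.
\end{proof}

\subsection{Proof of Theorem \ref{polethm}}

By \eqref{main} there are no poles other than the points $t^nq^{-m}$, so we work at $u_0$. Let $\cO$ be the local ring of $\F[u]$ at $u_0$, with uniformizer $\epsilon=v-v_0$. Call a vector \emph{regular} if it lies in $\V_\cO=\cO\otimes_{\F[u]}\V$. The $\sH_k$ preserve regularity.

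The projection onto the span of one class, along the other $P_{\lambda,\mu}$, also preserves regularity. Indeed, on the part of $\V_\cO$ of bounded degree, the minimal polynomial of $\sH_1$ is the product of the factor for this class and the remaining factor. These are monic and coprime modulo $\epsilon$. So the projection is a polynomial in $\sH_1$ with coefficients in $\cO$.

Fix a class as in Lemma \ref{classlem}, and write $P_S=P_{\lambda_S,\mu_S}$. By \eqref{eta},
\begin{equation}\label{etaS}
\eta_k(\lambda_S,\mu_S)=\eta_k(\alpha,\beta)+(v^k-v_0^k)\sum_{a\in S}c_{a,k},\qquad c_{a,k}=\sum_{s\in C_a}\chi_s^k .
\end{equation}
The $C_a$ are disjoint and the $\chi_s$ are distinct, so the matrix $(c_{a,k})$ has rank $r$ by Vandermonde's determinant. Also $(v^k-v_0^k)/\epsilon$ is a unit of $\cO$. Hence there are $\cO$-linear combinations $\sy_a$ of the operators $\sH_k-\eta_k(\alpha,\beta)$ such that
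\begin{equation}\label{ya}
\sy_aP_S=\begin{cases}\epsilon P_S&a\in S,\\ 0&a\notin S.\end{cases}
\end{equation}

\subsubsection{Upper bound}
The projection of $P_{\lambda_S}\otimes P_{\mu_S}$ onto the class is regular. It equals $P_S$ plus a combination of the $P_{S'}$ with $S'\subsetneq S$. Applying $\prod_{a\in S}\sy_a$ shows that $\epsilon^{|S|}P_S$ is regular.

\subsubsection{Lower bound}
By Lemma \ref{classlem} and the upper bound, $P_{\alpha,\mu_S}$ is regular. List the cells $p_1,\dots,p_d$ of $\lambda_S/\alpha$ in the order of a standard tableau. Starting from $P_{\alpha,\mu_S}$, perform $d$ steps. In step $k$, multiply by the first power sum of $X$ and project onto the class of $(\alpha\cup\{p_1,\dots,p_k\},\mu_S)$. By Lemma \ref{pieri}, this step either adds $p_k$ to the first partition or removes $\theta p_k$ from the second. The result is a regular vector
$$R=\sum_{S'\subset S}\gamma_{S'}P_{S'} .$$

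Only one sequence of choices leads to $P_S$, that of always adding. So $\gamma_S\in\F^\times$. Only one leads to $P_\emptyset$, that of always removing, and it is allowed because $\theta$ reverses the order. Along this sequence the first partition stays equal to $\alpha$. By Lemmas \ref{pieri} and \ref{euler}, $\gamma_\emptyset$ has a pole of order exactly $|S|$. By \eqref{ya},
$$\prod_{a\in S}\sy_a\cdot R=\epsilon^{|S|}\gamma_SP_S,\qquad
\prod_{a\in S}(\sy_a-\epsilon)\cdot R=(-\epsilon)^{|S|}\gamma_\emptyset P_\emptyset .$$
The two left-hand sides agree modulo $\epsilon\V_\cO$. Therefore
\begin{equation}\label{residue}
\epsilon^{|S|}P_S\equiv\frac{(-\epsilon)^{|S|}\gamma_\emptyset}{\gamma_S}\;P_\emptyset\pmod{\epsilon\V_\cO}.
\end{equation}
The scalar on the right is a unit. The vector $P_\emptyset$ is regular and has a coefficient equal to $1$. So the pole of $P_S$ has order exactly $|S|=r_{n,m}(\lambda_S,\mu_S)$, with the stated leading term. \qed

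\subsection{Proof of Theorem \ref{jordanthm}}

The image of $\V_\cO$ under the projection onto the class is a free direct summand of rank $2^r$. Its reduction $\mathcal E$ modulo $\epsilon$ is the generalized eigenspace. By \eqref{ya} we have $\sy_a^2=\epsilon\,\sy_a$ on the summand, so $\sy_a^2=0$ on $\mathcal E$.

Take the vector $R$ above for $S=\{1,\dots,r\}$. By \eqref{residue}, $\sy_1\cdots\sy_rR\ne0$ in $\mathcal E$. Every nonzero ideal of $\F[\sy_1,\dots,\sy_r]/(\sy_1^2,\dots,\sy_r^2)$ contains $\sy_1\cdots\sy_r$. So $R$ generates a free module of rank one, which is all of $\mathcal E$ by dimension.

By \eqref{etaS} and \eqref{ya}, on $\mathcal E$ we have
$$\sH_k=\eta_k(\alpha,\beta)+kv_0^{k-1}\sum_{a=1}^rc_{a,k}\,\sy_a .$$
Hence the $\sH_k$ and the $\sy_a$ generate the same algebra. Each $c_{a,1}$ is nonzero. After rescaling the $\sy_a$, the nilpotent part of $\sH_1$ is therefore the raising operator of $\mathfrak{sl}_2$ on $(\F^2)^{\otimes r}$. The Clebsch--Gordan rule gives the Jordan blocks. \qed

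\section{Discussion/Conclusion}\label{concsec}

\subsection{The shape of the formula}
Formula \eqref{main} is finite and explicit in terms of ordinary Macdonald functions. Unlike \eqref{koike}, it is an iterated sum, with one factor for each column of $\mu$. Replacing $x$ by $x^{-1}$ exchanges $\lambda$ and $\mu$, so $\min(\lambda_1,\mu_1)$ factors suffice. The formula is not free of cancellations. For $\lambda=(1)$ and $\mu=(2)$, for example, the factor $1-uq/t$ appears in \eqref{AjBj} but not in the denominator given by Theorem \ref{polethm}. We do not have a single-sum formula beyond Corollary \ref{column}.

\subsection{Special values of $q$ and $t$}
Section \ref{polesec} uses the fact that distinct cells have distinct weights $\chi_s$. When $q^at^b=1$ for some $(a,b)\neq(0,0)$, the equivalence classes can be larger. Theorems \ref{polethm} and \ref{jordanthm} make no claim in that case.

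\end{document}
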